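# Liftings of Nichols algebras of diagonal type without a lifting map

Claude

*Autonomous unpublished manuscript*

**Abstract.** The liftings of a finite-dimensional Nichols algebra over a cosemisimple Hopf algebra $H$ were computed by Andruskiewitsch, Angiono and García Iglesias in Cartan type $A$, and by Angiono and García Iglesias in every diagonal type. Both classifications rest on the existence of a lifting map. We show that such a map need not exist, so that the known lists are incomplete for suitable $H$, whatever the braiding. We then classify all liftings, with a restriction on $H$ only when the Dynkin diagram has an isolated vertex labelled $-1$. The new parameters are skew-derivations of $H$ that satisfy the deformed relations of the Nichols algebra. All these liftings are cocycle deformations.

## 1. Introduction

### 1.1. The general context

Let $\Bbbk$ be an algebraically closed field of characteristic zero and $\mathbb I=\{1,\dots,\theta\}$. As in [AAG], our data are:

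- a cosemisimple Hopf algebra $H$, of any dimension;
- a braided vector space $V$ of diagonal type, with basis $(x_i)_{i\in\mathbb I}$, matrix $\mathfrak q=(q_{ij})$ and $\dim\mathfrak B(V)<\infty$;
- a principal realization $(g_i,\chi_i)_{i\in \mathbb I}$ of $V$ over $H$. We put $\Gamma=\langle g_1,\dots,g_\theta\rangle$.

A *lifting* of $V$ is a Hopf algebra $L$ whose graded Hopf algebra for the coradical filtration is $\mathfrak B(V)\#H$. A *lifting map* [AAG, (1.1)] amounts to representatives $a_i\in L$ of the $x_i$ with
$$
\Delta(a_i)=a_i\otimes 1+g_i\otimes a_i,\qquad ha_i=\chi_i(h_{(1)})\,a_i\,h_{(2)},\quad h\in H. \tag{1.1}
$$

In Cartan type $A$, the liftings were presented by generators and relations and shown to be cocycle deformations in [AAG, Theorems 1.6, 1.8, 1.10], extending [AS]. This was generalized to all diagonal types in [AnG, Theorem 1.1]. Both papers take the existence of a lifting map from [AV, Proposition 2.4], a result about semisimple $H$. What they classify, then, are the liftings that have a lifting map.

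Arce and Vay [ArV, Theorem 3.1] showed that for general cosemisimple $H$ one has to replace the second equation of (1.1) by an extension of $V$ by $H$. We show that nontrivial extensions occur in diagonal type, and we determine the resulting liftings.

### 1.2. The main result

Let $Q=\mathbb Z^\theta$, with group algebra $\Bbbk Q=\Bbbk[K_1^{\pm1},\dots,K_\theta^{\pm1}]$. Let $\mathcal T=T(V)\#\Bbbk Q$, where $K_ix_j=q_{ij}x_jK_i$ and $x_i$ is $(K_i,1)$-primitive. Let $\mathcal G$ be the set of defining relations of $\mathfrak B(V)$ from [A]. Each $r\in\mathcal G$ has a degree in $Q$, hence associated elements $K_r$, $g_r$, $\chi_r$. Set
$$
\mathcal R=\{\lambda\in\Bbbk^{\mathcal G}:\ \lambda_r=0\text{ unless }\chi_r(g_i)=1\text{ for all }i\in\mathbb I\}.
$$
This set depends only on $\mathfrak q$. For $\lambda\in\mathcal R$, let $U(\lambda)$ be the quotient of $\mathcal T$ constructed in [AAG, AnG]. It is a lifting of $V$ over $\Bbbk Q$; see §2.2.

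A *lifting datum* is a pair $(\lambda,\tau)$, with $\lambda\in\mathcal R$ and $\tau=(\tau_i)_{i\in\mathbb I}$ a family in $H^*$, such that
$$
\tau_i(hk)=\epsilon(h)\tau_i(k)+\tau_i(h)\chi_i(k)\quad(h,k\in H),\qquad \tau_i(\Gamma)=0, \tag{1.2}
$$
$$
K_i\mapsto\chi_i,\quad x_i\mapsto\tau_i\quad\text{defines an algebra map }U(\lambda)\to H^*. \tag{1.3}
$$
Let $\mathfrak u(\lambda,\tau)$ be the algebra generated by $H$ and $a_1,\dots,a_\theta$, subject to the relations of $U(\lambda)$ written in the $a_i$ and $g_i$, together with
$$
ha_i=\chi_i(h_{(1)})\,a_ih_{(2)}+\tau_i(h_{(1)})\,h_{(2)}-h_{(1)}g_i\,\tau_i(h_{(2)}),\qquad h\in H. \tag{1.4}
$$

We consider the following condition.

> **(∗)** For each $i\in\mathbb I$, either $q_{ij}q_{ji}\ne1$ for some $j\in\mathbb I$ (possibly $j=i$), or there is $\eta\in\operatorname{Alg}(H,\Bbbk)$ with $\eta(g_i)\neq q_{ii}$ and $\mathcal S^2(h)=\eta^{-1}(h_{(1)})h_{(2)}\eta(h_{(3)})$ for all $h\in H$.

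The first alternative fails only at an isolated vertex labelled $-1$. Thus (∗) holds for every $H$ when the diagram is connected and $V$ is not of type $A_1$ at $-1$.

**Theorem 1.1.**

(a) *For every lifting datum, $\mathfrak u(\lambda,\tau)$ is a Hopf algebra in which $a_i$ is $(g_i,1)$-primitive. It is a lifting of $V$ and a cocycle deformation of $\mathfrak B(V)\#H$.*

(b) *Assume* (∗). *Then every lifting of $V$ is isomorphic to some $\mathfrak u(\lambda,\tau)$. In particular, every lifting is a cocycle deformation of $\mathfrak B(V)\#H$.*

(c) *Assume* (∗). *Then $\mathfrak u(\lambda,\tau)$ has a lifting map if and only if $\tau=0$.*

*Proof.* Part (a) is Proposition 3.1, part (b) is Proposition 4.5, and part (c) follows from Lemma 4.2 and §4.5. ∎

So the liftings of [AAG, AnG] are those with $\tau=0$. The isomorphism problem is treated in Proposition 4.6. The next theorem, proved in Section 5, shows that the new parameters are needed for every braiding.

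**Theorem 1.2.** *Let $\mathfrak q$ be as above and $\lambda\in\mathcal R$. There are a finitely generated cosemisimple Hopf algebra $H$, a principal realization of $V$ over $H$ with $\chi_r\ne\epsilon$ for all $r\in\mathcal G$, and a lifting datum $(\lambda,\tau)$, such that $\mathfrak u(\lambda,\tau)$ has no lifting map.*

For such an $H$, the lists of [AAG, AnG] contain only $\mathfrak B(V)\#H$, because they require $\lambda_r=0$ whenever $\chi_r\neq\epsilon$. Example 5.1 is a small case that can be checked by hand.

#### 1.2.1. Cartan type $A$

Let $V$ be of type $A_\theta$ at a root of unity of order $N$. We use the notation of [AAG], and form iterated $\mathfrak q$-commutators of the $\tau_i$ in the algebra $H^*$.

For $N>3$, the liftings are defined by (1.4) and
$$
a_{ij}=0\ \ (i<j-1),\qquad a_{iij}=0\ \ (|i-j|=1),\qquad a_{(ij)}^N=\mu_{(ij)}(1-g_{(ij)}^N)+\mathtt u_{(ij)}(\boldsymbol\mu),
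$$
with $\mathtt u_{(ij)}(\boldsymbol\mu)\in\Bbbk\Gamma$ as in [AAG, Remark 1.4]. The scalar $\mu_{(ij)}$ vanishes unless $\chi_{(ij)}^N$ is trivial *on $\Gamma$*. The $\tau_i$ satisfy (1.2) and
$$
\tau_{ij}=0\ \ (i<j-1),\qquad \tau_{iij}=0\ \ (|i-j|=1),\qquad \tau_{(ij)}^N=\mu_{(ij)}(\epsilon-\chi_{(ij)}^N)+\mathtt u_{(ij)}(\boldsymbol\mu)\big|_{g_k\mapsto\chi_k}.
$$
For $N=2$ and $N=3$, the relations of [AAG, Theorems 1.6 and 1.8] are used in the same way, once for $(a_i,g_i)$ and once for $(\tau_i,\chi_i)$.

This settles type $A_\theta$ over every cosemisimple $H$ for $(\theta,N)\ne(1,2)$. For $(\theta,N)=(1,2)$ we do not know whether (∗) can be removed.

#### 1.2.2. Applications

Theorem 1.1 explains why the new liftings are not visible over the usual coradicals.

**Corollary 1.3.** *Assume* (∗). *If no $q_{ii}$ is an eigenvalue of $\mathcal S^2$ on $H$, then every lifting has a lifting map. Both assumptions hold if $\mathcal S^2=\operatorname{id}$.*

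*Proof.* By (2.3) below, $\tau_i\circ\mathcal S^2=q_{ii}\tau_i$. Since $\mathcal S^2$ preserves each simple subcoalgebra, $\tau_i=0$. ∎

A Hopf algebra whose coradical is a Hopf subalgebra is co-Frobenius if and only if its diagram is finite-dimensional [AD]. In diagonal type, such a diagram is a Nichols algebra [A]. So Theorem 1.1 classifies the co-Frobenius Hopf algebras of this kind whose infinitesimal braiding is a principal realization satisfying (∗).

### 1.3. On the proof

We use the results of [AAG, AnG] only over $\Bbbk Q$, where lifting maps exist. The algebras $\mathfrak u(\lambda,\tau)$ are quotients of the generalized quantum doubles of [DT], in the way that linking relations are obtained in [RS].

The hard point is the necessity of (1.3). The Hopf structure of $L$ only shows that a defining relation, evaluated at the $\tau_i$, is a twisted central element of $H^*$. If this element were nontrivial, we would obtain infinitely many modules of bounded dimension and nonzero quantum dimension, on which the relation takes different values. A first-order computation rules this out. The role of modules of nonzero dimension is familiar from [BC].

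## 2. Preliminaries

### 2.1. Principal realizations

Antipodes are bijective, and the product of $H^*$ is written $*$. For $\varphi\in H^*$, put
$$\mathsf l_\varphi(h)=\varphi(h_{(1)})h_{(2)},\qquad \mathsf r_\varphi(h)=h_{(1)}\varphi(h_{(2)}).$$

For $\alpha\in Q$ we have the elements $K_\alpha$, $g_\alpha$, $\chi_\alpha$, and we put $q_{\alpha\beta}=\chi_\beta(g_\alpha)$. A subscript $r\in\mathcal G$ stands for the degree of $r$. Each $(g,\chi)=(g_\alpha,\chi_\alpha)$ is a YD-pair, that is,
$$
\chi(h_{(1)})\,g\,h_{(2)}=h_{(1)}\,g\,\chi(h_{(2)}),\qquad\text{equivalently}\qquad ghg^{-1}=\mathsf l_\chi^{-1}\mathsf r_\chi(h). \tag{2.1}
$$
It follows that the $g_\alpha$ commute, and so do the $\chi_\alpha$. Each $q_{ii}$ is a root of unity different from $1$, since $\mathfrak B(V)$ is finite-dimensional.

### 2.2. Liftings over $\Bbbk Q$

Order $\mathcal G=\{r_1,\dots,r_m\}$ so that each relation is primitive modulo the preceding ones. The following facts come from the strategy of [AAGMV] and [AAG, §3], completed in [AAG] for type $A$ and in [AnG] in general.

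**(U1)** For $\lambda\in\mathcal R$ there are Hopf algebra quotients $\mathcal T=U_0\to U_1\to\dots\to U_m=U(\lambda)$, where
$$U_k=U_{k-1}\big/\big\langle\, \tilde r_k-\lambda_{r_k}(1-K_{r_k})\big\rangle .$$
Here $U_{k-1}$ and $\tilde r_k\in U_{k-1}$ depend only on $\lambda_{r_1},\dots,\lambda_{r_{k-1}}$. The element $\tilde r_k$ is $(K_{r_k},1)$-primitive, and $K_i\tilde r_kK_i^{-1}=q_{ir_k}\tilde r_k$.

**(U2)** We have $\operatorname{gr}U(\lambda)=U(0)=\mathfrak B(V)\#\Bbbk Q$. There is a $(U(\lambda),U(0))$-bicleft object $\mathcal A(\lambda)$, which is a quotient algebra of $\mathcal T$ with both coactions induced by $\Delta$. Its section $U(0)\to\mathcal A(\lambda)$ is right $\Bbbk Q$-linear.

We also need [AKM, Proposition 6.2], applied to the realization over $\Gamma$.

**(U3)** There are no $r\in\mathcal G$ and $j\in\mathbb I$ with $g_r=g_j$ and $\chi_r|_\Gamma=\chi_j|_\Gamma$.

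*Remark 2.1.* If $U$ is a Hopf algebra quotient of $\mathcal T$, then $U/\langle x_i:i\in\mathbb I\rangle$ is a group algebra. So a $(K_\beta,1)$-primitive element of $U$ maps there to a multiple of $1-K_\beta$.

### 2.3. Comodules

A finite-dimensional right $H$-comodule $X$ is given by an invertible element $\mathbf c\in\operatorname{End}X\otimes H$. The algebra $H^*$ acts on $X$ by $\varphi_X=(\operatorname{id}\otimes\varphi)(\mathbf c)$. We view $\operatorname{End}X$ and $H$ as commuting subalgebras of $\operatorname{End}X\otimes H$.

**Lemma 2.2.** *Let $X$ be a simple comodule.*

(a) *There is $F\in\operatorname{GL}(X)$ with $(\operatorname{id}\otimes\mathcal S^{-2})(\mathbf c)=F\mathbf cF^{-1}$ and $\operatorname{Tr}F\neq0$.*

(b) *For $g\in G(H)$, the space $E_g(X)=\{A\in\operatorname{End}X: A\mathbf c=\mathbf c\,gA\}$ has dimension at most $1$, and its nonzero elements are invertible. It is zero unless $g$ has finite order.*

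*Proof.* Part (a) is due to Larson [L]; see also [EGNO, §4.8].

For (b), $E_g(X)$ is the space of comodule maps from $X$ to $X\otimes\Bbbk g$, so Schur's lemma applies. If $0\ne A\in E_g(X)$, then $g^j=\mathbf c^{-1}A^j\mathbf cA^{-j}$. Hence all powers of $g$ lie in one finite-dimensional subspace of $H$. ∎

### 2.4. Skew pairings

Let $\tau$ satisfy (1.2). Then $\tau_i(g_jhg_j^{-1})=q_{ji}^{-1}\tau_i(h)$. By (2.1), this means $\chi_j*\tau_i*\chi_j^{-1}=q_{ji}\tau_i$. So there is an algebra map
$$p:\mathcal T\to H^*,\qquad K_i\mapsto\chi_i,\quad x_i\mapsto\tau_i .$$
Put $\langle b,h\rangle=p(b)(h)$. This is a skew pairing:
$$
\langle bb',h\rangle=\langle b,h_{(1)}\rangle\langle b',h_{(2)}\rangle,\qquad
\langle b,hk\rangle=\langle b_{(1)},k\rangle\langle b_{(2)},h\rangle. \tag{2.2}
$$
Indeed, the second identity holds for the generators of $\mathcal T$ and is multiplicative in $b$. Consequently
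$$
\langle\mathcal Sb,h\rangle=\langle b,\mathcal S^{-1}h\rangle,\qquad\text{and so}\qquad\tau_i\circ\mathcal S^2=q_{ii}\tau_i. \tag{2.3}
$$

For a comodule $X$, write $\rho_X(b)=p(b)_X$. If $X$ is simple and $F$ is as in Lemma 2.2, then
$$
F\rho_X(b)=\rho_X(\mathcal S^2b)F,\qquad b\in\mathcal T. \tag{2.4}
$$

## 3. The Hopf algebras $\mathfrak u(\lambda,\tau)$

**Proposition 3.1.** *If $(\lambda,\tau)$ is a lifting datum, then $\mathfrak u(\lambda,\tau)$ is a lifting of $V$ and a cocycle deformation of $\mathfrak B(V)\#H$.*

*Proof.* By (1.3), the pairing descends to $U(\lambda)$. Let $\mathcal D$ be the associated generalized quantum double [DT]. It is the deformation of $U(\lambda)\otimes H$ by the cocycle
$$\sigma(b\otimes h,b'\otimes h')=\epsilon(b)\langle b',h\rangle\epsilon(h').$$
It contains $U(\lambda)$ and $H$ as Hopf subalgebras, and
$$
hb=\langle b_{(1)},h_{(1)}\rangle\; b_{(2)}h_{(2)}\;\langle\mathcal Sb_{(3)},h_{(3)}\rangle. \tag{3.1}
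$$

For $b=x_i$, this is (1.4) with $K_i$ in place of $g_i$. For $b=K_\alpha$, it says that $K_\alpha$ and $g_\alpha$ induce the same conjugation on $H$. For $h=g_\alpha$, it says that they induce the same conjugation on $U(\lambda)$. Hence the group-likes $z_\alpha=K_\alpha g_\alpha^{-1}$ are central, and
$$\mathfrak u(\lambda,\tau)=\mathcal D/\langle z_\alpha-1:\alpha\in Q\rangle .$$
In particular, $\mathfrak u(\lambda,\tau)$ is a Hopf algebra.

Let $(b_j)$ be homogeneous elements of $T(V)$ lifting a basis of $\mathfrak B(V)$. By (U2), the $b_jz_\alpha$ form a basis of $\mathcal D$ as a right $H$-module. So $\mathfrak u(\lambda,\tau)=\bigoplus_jb_jH$. The filtration by degree in the $a_i$ is a Hopf algebra filtration, and by (1.4) its associated graded is $\mathfrak B(V)\#H$. This is coradically graded, so the filtration is the coradical one. Thus $\mathfrak u(\lambda,\tau)$ is a lifting.

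We now construct a bicleft object. Let $\langle\ ,\ \rangle_0$, $\sigma_0$ and $\mathcal D_0$ correspond to the datum $(0,0)$, so that $\mathcal D_0/\langle z_\alpha-1\rangle=\mathfrak B(V)\#H$.

The algebra $\mathcal A(\lambda)\otimes H$ is $(U(\lambda)\otimes H,\,U(0)\otimes H)$-bicleft. Twisting its product by $\sigma$ on the left and by $\sigma_0^{-1}$ on the right gives a $(\mathcal D,\mathcal D_0)$-bicleft object $\mathcal A'$, in which
$$
hy=\langle y_{(-1)},h_{(1)}\rangle\; y_{(0)}h_{(2)}\;\langle\mathcal Sy_{(1)},h_{(3)}\rangle_0,\qquad y\in\mathcal A(\lambda),\ h\in H .
$$
As before, the elements $z_\alpha=K_\alpha g_\alpha^{-1}$ are central in $\mathcal A'$. Put $\bar{\mathcal A}=\mathcal A'/\langle z_\alpha-1\rangle$. It is a bicomodule algebra over $\mathfrak u(\lambda,\tau)$ and $\mathfrak B(V)\#H$.

The right Galois map of $\mathcal A'$ intertwines multiplication by $z_\alpha\otimes z_\beta$ with multiplication by $z_{\alpha+\beta}\otimes z_\beta$. So it remains bijective on the quotients, and the same holds for the left Galois map. The section in (U2), tensored with $\operatorname{id}_H$, is a comodule isomorphism $\mathcal D_0\to\mathcal A'$ that commutes with the $z_\alpha$. It descends to an isomorphism $\mathfrak B(V)\#H\simeq\bar{\mathcal A}$ of right comodules.

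Hence $\bar{\mathcal A}$ is bi-Galois and right cleft. By [S], $\mathfrak u(\lambda,\tau)$ is a cocycle deformation of $\mathfrak B(V)\#H$. ∎

## 4. The strategy

Let $L$ be a lifting of $V$, with its coradical identified with $H$. We first extract $\tau$ from $L$. We then find $\lambda$, one relation at a time.

### 4.1. The skew-derivations

**Lemma 4.1.** *For each $i$ there is a unique $(g_i,1)$-primitive representative $a_i\in L$ of $x_i$ with $g_ja_ig_j^{-1}=q_{ji}a_i$ for all $j$. For $g\in G(H)$, the $(g,1)$-primitive elements of $L$ are spanned by $1-g$ and the $a_i$ with $g_i=g$.*

*Proof.* There is a coalgebra projection $L\to H$ [Mo, 5.4.2]. It splits the first term of the coradical filtration as an $H$-bicomodule. So the space of $(g,1)$-primitive elements is an extension of $V_g$ by $\Bbbk(1-g)$.

Conjugation by $g$ fixes $1-g$, and on $V_g$ it has the eigenvalues $q_{ii}\ne1$. Hence $\Bbbk(1-g)$ has a unique $g$-stable complement. This complement is $\Gamma$-stable, because $\Gamma$ commutes with $g$ whenever $V_g\neq 0$. ∎

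The algebra $L$ is generated by $H$ and the $a_i$. Define
$$\delta_i(h)=ha_i-a_i\,\mathsf l_{\chi_i}(h).$$
This element lies in $H$, since its class in $\operatorname{gr}^1L$ is zero. By Lemma 4.1, $L$ has a lifting map if and only if all $\delta_i$ vanish.

Dropping the index $i$ and using (2.1), we get $\delta(\Gamma)=0$, $\epsilon\delta=0$, and
$$
\delta(hk)=h\delta(k)+\delta(h)\,\mathsf l_\chi(k),\qquad
\Delta\delta(h)=\delta(h_{(1)})\otimes h_{(2)}+h_{(1)}g\otimes\delta(h_{(2)}). \tag{4.1}
$$

**Lemma 4.2.** *Assume* (∗). *There is a unique family $\tau$ satisfying* (1.2) *such that* (1.4) *holds in $L$.*

*Proof.* Fix $i$ and write $a,g,\chi,\delta$. We claim that there are an algebra automorphism $\kappa$ of $L$, a character $\eta$ of $H$ commuting with $\chi$, and a scalar $s$, such that
$$\kappa|_H=\mathsf l_\eta^{-1}\mathsf r_\eta,\qquad\kappa(a)=sa,\qquad s\,\eta(g)\neq1 .$$
If $q_{ij}q_{ji}\neq1$, take for $\kappa$ the conjugation by $g_j$, with $\eta=\chi_j$ and $s=q_{ji}$. Otherwise take $\kappa=\mathcal S^2$ and $s=q_{ii}^{-1}$, with $\eta$ as in (∗). Here $\eta$ commutes with $\chi$ because $\chi\circ\mathcal S^2=\chi$.

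Applying $\kappa$ to the definition of $\delta$ gives $\kappa\delta=s\,\delta\kappa$. Put $\phi=\eta\circ\delta$. Apply $\eta$ to either tensorand of the second identity in (4.1):
$$
\mathsf l_\eta\delta=\mathsf l_\phi+\eta(g)\,\delta\,\mathsf l_\eta,\qquad
\mathsf r_\eta\delta(h)=\delta\,\mathsf r_\eta(h)+h_{(1)}g\,\phi(h_{(2)}).
$$
The first equation yields
$$\mathsf r_\eta\delta=\mathsf l_\eta\kappa\delta=s\,\mathsf l_\eta\delta\kappa=s\,\mathsf l_\phi\kappa+s\,\eta(g)\,\delta\,\mathsf r_\eta .$$
Compare this with the second equation, and replace $h$ by $\mathsf r_\eta^{-1}(h)$:
$$
\big(1-s\eta(g)\big)\,\delta(h)=s\,(\eta^{-1}*\phi)(h_{(1)})\,h_{(2)}-h_{(1)}g\,(\phi*\eta^{-1})(h_{(2)}).
$$
Applying $\epsilon$, we find $s\,\eta^{-1}*\phi=\phi*\eta^{-1}$. Hence (1.4) holds with
$$\tau_i=\big(1-s\eta(g)\big)^{-1}\,\phi*\eta^{-1}. \tag{4.2}$$
The first identity in (4.1) gives $\phi(hk)=\eta(h)\phi(k)+\phi(h)(\chi*\eta)(k)$. Together with $\phi(\Gamma)=0$, this proves (1.2).

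For uniqueness, suppose that $\tau_i$ satisfies (1.2) and (1.4). By §2.4 we have $\tau_i\circ\kappa=s^{-1}\tau_i$, that is, $\eta*\tau_i=s\,\tau_i*\eta$. Then $\eta\circ\delta=(1-s\eta(g))\,\tau_i*\eta$, which is (4.2). ∎

This lemma is the only step of the classification that uses (∗).

We now have the map $p$ of §2.4, and the Hopf algebra map
$$\pi:\mathcal T\to L,\qquad x_i\mapsto a_i,\quad K_i\mapsto g_i .$$
For a comodule $X$, write $\rho=\rho_X$. In $\operatorname{End}X\otimes L$ we have
$$
\rho(b_{(1)})\,\pi(b_{(2)})\;\mathbf c=\mathbf c\;\rho(b_{(2)})\,\pi(b_{(1)}),\qquad b\in\mathcal T. \tag{4.3}
$$
Indeed, this is (2.1) for $b=K_\alpha$ and (1.4) for $b=x_i$, and the identity is multiplicative in $b$.

### 4.2. A uniform bound

**Lemma 4.3.** *There is an integer $d_0$ with the following property. Let $X$ be a simple $H$-comodule and $F$ as in Lemma 2.2. Then $X$ has a subquotient of dimension at most $d_0$, stable under $\rho(\mathcal T)$ and $F$, on which $F$ has nonzero trace.*

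*Proof.* The Hopf subalgebra $L'=\pi(\mathcal T)$ is pointed with group $\Gamma$. So $L'\cap H=\Bbbk\Gamma$ and $\operatorname{gr}L'=\mathfrak B(V)\#\Bbbk\Gamma$.

Let $W\subset\mathcal T$ be the sum of the homogeneous components of degree at most the top degree of $\mathfrak B(V)$. It is a subcoalgebra and a free right $\Bbbk Q$-module of finite rank $e$, and $\pi(W)=L'$.

Consider the left coideal subalgebra
$$\mathcal N=\{b\in\mathcal T: b_{(1)}\otimes\pi(b_{(2)})=b\otimes1\}.$$
Since $\mathcal T$ is pointed, it is faithfully flat over $\mathcal N$, and $\ker\pi=\mathcal N^+\mathcal T$ [Ma]. By [T, Theorem 1], the functor $M\mapsto M/\mathcal N^+M$ is then an equivalence from relative Hopf modules (left $\mathcal N$-modules and left $\mathcal T$-comodules) to left $L'$-comodules. It sends $\mathcal T/\mathcal NW$ to $L'/\pi(W)=0$. Hence $\mathcal T=\mathcal NW$.

For $b\in\mathcal N$, equation (4.3) gives
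$$\mathbf c^{-1}\rho(b)\,\mathbf c=\rho(b_{(2)})\,\pi(b_{(1)})\in\operatorname{End}X\otimes(H\cap L')=\operatorname{End}X\otimes\Bbbk\Gamma .$$
Now $A\mapsto\mathbf c^{-1}A\mathbf c$ is a coaction on $\operatorname{End}X$, whose $g$-isotypic component is $E_g(X)$. So $\rho(\mathcal N)\subset\bigoplus_{g\in\Gamma}E_g(X)$. By Lemma 2.2(b), $\dim\rho(\mathcal N)\le t$, where $t$ is the order of the torsion subgroup of $\Gamma$.

By (2.4), the algebra generated by $\rho(\mathcal T)$ and $F$ is $\rho(\mathcal T)\Bbbk[F]$. It is generated by at most $te$ elements as a right module over the commutative subalgebra $\rho(\Bbbk Q)\Bbbk[F]$. Every composition factor of $X$ is generated by a common eigenvector of this subalgebra, so it has dimension at most $d_0=te$. Since $\operatorname{Tr}F\neq0$, the trace of $F$ is nonzero on one of these factors. ∎

### 4.3. Modules of nonzero quantum dimension

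**Lemma 4.4.** *Let $U$ be a Hopf algebra quotient of $\mathcal T$. Let $\beta\in Q$ satisfy $q_{\beta\beta}=1$ and $q_{i\beta}q_{\beta i}=1$ for all $i$, and put $K=K_\beta$. Let $w\in U$ be $(K,1)$-primitive and commute with $K$. Let $\psi$ be a character of $U$ with $\psi(x_i)=0$ and $\psi(K_i)=q_{\beta i}$.*

*Fix $n,d\geq1$. There are only finitely many $s\in\Bbbk^\times$ for which there exist an algebra map $\rho:U\to M_d(\Bbbk)$ and $F\in M_d(\Bbbk)$ such that*

(i) *$F\rho(b)=\rho(\mathcal S^2b)F$ for all $b\in U$, and $\operatorname{Tr}F\ne0$;*

(ii) *$\rho(w)\rho(b)=\psi(b_{(1)})\rho(b_{(2)})\rho(w)$ for all $b\in U$;*

(iii) *$\rho(K)^n=1$ and $\rho(w)^n=s$.*

*Proof.* The triples $(\rho,F,s)$ form an algebraic variety, because $U$ is finitely generated. Suppose that the function $s$ takes infinitely many values on it. As the characteristic is zero, $s$ has nonzero derivative along some tangent vector.

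So there are a triple $(\rho,F,s)$ and a linear map $\dot\rho$ such that $\rho+\varepsilon\dot\rho$ is an algebra map $U\to M_d(\Bbbk[\varepsilon]/\varepsilon^2)$ satisfying (iii), with $s+\varepsilon\dot s$ in place of $s$ and $\dot s\ne0$.

Put $\mathsf w=\rho(w)$. It is invertible, and it commutes with $F$ because $\mathcal S^2w=K^{-1}wK=w$. Define
$$
E(b)=\dot\rho(b_{(1)})\,\rho(\mathcal Sb_{(2)}),\qquad
\partial_0(b)=\operatorname{Tr}\big(FE(b)\big),\qquad
\partial(b)=\operatorname{Tr}\big(F\mathsf w^{-1}E(b)\big).
$$
The Leibniz rule for $\dot\rho$ gives
$$E(bb')=E(b)\epsilon(b')+\rho(b_{(1)})E(b')\rho(\mathcal Sb_{(2)}).$$
By (i), $\rho(\mathcal Sb)F=F\rho(\mathcal S^{-1}b)$. By (ii), $\mathsf w^{-1}\rho(b)=\psi^{-1}(b_{(1)})\rho(b_{(2)})\mathsf w^{-1}$. Cyclicity of the trace therefore yields
$$
\partial_0(bb')=\partial_0(b)\epsilon(b')+\epsilon(b)\partial_0(b'),\qquad
\partial(bb')=\partial(b)\epsilon(b')+\psi^{-1}(b)\,\partial(b'). \tag{4.4}
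$$
We compute $\partial(w)$ in two ways.

*First computation.* By (iii), $E(K^n)=0$. Since $\psi(K)=1$, it follows from (4.4) that $\partial_0(K)=\partial(K)=0$.

Next apply $\partial$ to $K_ix_j=q_{ij}x_jK_i$. This gives $(q_{i\beta}-q_{ij})\,\partial(x_j)=0$ for all $i$. If $\partial(x_j)\neq0$, then $q_{\beta j}=q_{\beta\beta}=1$ and $q_{j\beta}=q_{jj}\ne1$, contradicting $q_{j\beta}q_{\beta j}=1$.

So $\partial$ vanishes on the $x_j$. By (4.4) it vanishes on the ideal they generate. By Remark 2.1, $\partial(w)$ is a multiple of $\partial(1-K)=0$. Thus $\partial(w)=0$.

*Second computation.* We have $E(w)=\dot\rho(w)-E(K)\mathsf w$. Differentiating $\rho(w)^n=s$ gives
$$\sum_{j=0}^{n-1}\mathsf w^j\dot\rho(w)\,\mathsf w^{n-1-j}=\dot s .$$
Multiply by $F\mathsf w^{-n}$ and take traces: $n\operatorname{Tr}(F\mathsf w^{-1}\dot\rho(w))=\dot s\,s^{-1}\operatorname{Tr}F$. Hence
$$\partial(w)=\frac{\dot s}{ns}\operatorname{Tr}F-\partial_0(K)=\frac{\dot s}{ns}\operatorname{Tr}F\neq0 .$$
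This contradicts the first computation. ∎

### 4.4. The recursive step

**Proposition 4.5.** *Assume* (∗), *and let $\tau$ be given by Lemma 4.2. There is $\lambda\in\mathcal R$ such that both $\pi$ and $p$ factor through $U(\lambda)$. Consequently $(\lambda,\tau)$ is a lifting datum and $L\simeq\mathfrak u(\lambda,\tau)$.*

*Proof.* Suppose that $\lambda_{r_1},\dots,\lambda_{r_{k-1}}$ have been chosen so that $\pi$ and $p$ factor through $U=U_{k-1}$. Write $r=r_k$, $K=K_r$, $g=g_r$ and $\chi=\chi_r$.

*Step 1: the candidate for $\lambda_r$.* The element $\pi(\tilde r)$ is $(g,1)$-primitive, and $\Gamma$ acts on it by $\chi|_\Gamma$. By Lemma 4.1 and (U3), $\pi(\tilde r)=c(1-g)$ for some $c\in\Bbbk$. We take $c=0$ if $g=1$. If $c\ne0$, then $\chi|_\Gamma$ is trivial.

Put $w=\tilde r-c(1-K)$ and $f=p(w)$. Then $w$ is $(K,1)$-primitive, $K_iwK_i^{-1}=q_{ir}w$, and $\pi(w)=0$. If $f=0$, we take $\lambda_r=c$.

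Assume from now on that $f\ne0$. We shall prove that $g=1$ and that $f=c'(\epsilon-\chi)$ for some $c'\in\Bbbk$. Granting this, $f$ commutes with all the $\chi_i$, so $q_{ir}=1$ for all $i$. Then $\lambda_r=c'$ is admissible, and both $\pi$ and $p$ vanish on $\tilde r-\lambda_r(1-K)$.

*Step 2: the action of $f$ on simple comodules.* Equation (4.3) for $b=w$ reads
$$f_X\,\mathbf c=\mathbf c\,g\,f_X. \tag{4.5}$$
So $f_X\in E_g(X)$. Since $f\ne0$, there is a simple $X$ on which $f_X$ is invertible. By Lemma 2.2(b), $g$ has finite order $n$.

Let $\psi=\langle\,\cdot\,,g\rangle$. This is a character of $U$ with $\psi(x_i)=0$ and $\psi(K_i)=q_{ri}$. Pairing (4.5) with $b\in U$ and using (2.2), we get
$$f_X\,\rho_X(b)=\psi(b_{(1)})\,\rho_X(b_{(2)})\,f_X. \tag{4.6}$$
For $b=K_i$, this together with $K_iwK_i^{-1}=q_{ir}w$ gives $q_{ir}q_{ri}=1$. By (2.4), $Ff_X=q_{rr}^{-1}f_XF$. Since $f_X$ is invertible and $\operatorname{Tr}F\ne0$, it follows that $q_{rr}=1$. In particular, $f$ and $\chi$ commute.

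Now let $X$ be any simple comodule. By (4.5) and (2.1), the operators $f_X^n$ and $\chi_X^n$ are colinear, hence scalar. Moreover $\chi_X$ is invertible, and $f_X$ is zero or invertible. So $\chi$ and $f$ are simultaneously diagonalizable on every finite-dimensional comodule.

*Step 3: $f$ is a multiple of $\epsilon-\chi$.* Let $\Lambda$ be the set of joint eigenvalues $(\alpha,\beta)$ of $(\chi,f)$ on finite-dimensional comodules. By (2.2),
$$f(hk)=\epsilon(h)f(k)+f(h)\chi(k).$$
Taking tensor products and duals, we see that the affine maps $z\mapsto\alpha z+\beta$, with $(\alpha,\beta)\in\Lambda$, form a group.

Suppose that this group contains a translation $(1,\beta)$ with $\beta\ne0$. Then for each $j\geq1$ the joint eigenvalue $(1,j\beta)$ occurs in some simple comodule $X_j$. On $X_j$ we have $\chi^n=1$ and $f^n=(j\beta)^n$.

Take the subquotient of $X_j$ provided by Lemma 4.3. By (2.4) and (4.6), it satisfies (i)–(iii) of Lemma 4.4 with $s=(j\beta)^n$, and its dimension is at most $d_0$. These values of $s$ are pairwise distinct, which contradicts Lemma 4.4.

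So the group contains no nontrivial translation. It is therefore abelian, and its elements have a common fixed point $c'$. This means that $\beta=c'(1-\alpha)$ for all $(\alpha,\beta)\in\Lambda$. Hence $f=c'(\epsilon-\chi)$.

*Step 4: $g=1$.* Choose a simple $X$ with $f_X$ invertible. Then $1-\chi_X$ is invertible. From (4.5) and (2.1),
$$(\chi_X-1)\,\mathbf c=\mathbf c\,g\,(\chi_X-1),\qquad \chi_X\,g\,\mathbf c=\mathbf c\,g\,\chi_X .$$
Subtracting, we obtain $\mathbf c\,g\,\mathbf c^{-1}=1-\chi_X+\chi_Xg$. So
$$(1-\chi_X+\chi_Xg)^n=1 .$$
If $n\geq2$, the coefficient of $g$ on the left is $n\chi_X(1-\chi_X)^{n-1}$, which is invertible. Hence $n=1$. This completes the induction.

We have shown (1.3), and all defining relations of $\mathfrak u(\lambda,\tau)$ hold in $L$. By Proposition 3.1, the resulting Hopf algebra map $\mathfrak u(\lambda,\tau)\to L$ induces the identity of $\mathfrak B(V)\#H$ on the associated graded algebras. So it is an isomorphism. ∎

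### 4.5. Isomorphism classes

Let $\Phi:L\to L'$ be an isomorphism of liftings of $V$. It restricts to a Hopf algebra automorphism $\varphi$ of the coradical $H$. On $V$ it induces an invertible matrix $(s_{ij})$ with
$$s_{ij}\ne0\ \Longrightarrow\ \varphi(g_i)=g_j,\quad\chi_j\circ\varphi=\chi_i. \tag{4.7}$$
The uniqueness in Lemma 4.1 gives $\Phi(a_i)=\sum_js_{ij}a'_j$. Hence
$$\varphi\,\delta_i=\sum_js_{ij}\,\delta'_j\,\varphi. \tag{4.8}$$
In particular, the existence of a lifting map is invariant under isomorphism. Under (∗), Lemma 4.2 shows that $\delta_i=0$ if and only if $\tau_i=0$. This proves Theorem 1.1(c).

Let $\mathfrak u_\Gamma(\lambda)$ be the subalgebra of $\mathfrak u(\lambda,\tau)$ generated by $\Gamma$ and the $a_i$. It is the lifting of $V$ over $\Bbbk\Gamma$ with parameter $\lambda$, and does not depend on $\tau$. The isomorphisms between such liftings are described in [AAG, Theorem 3.9] and [AnG].

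**Proposition 4.6.** *Assume* (∗). *The isomorphisms $\mathfrak u(\lambda,\tau)\to\mathfrak u(\lambda',\tau')$ correspond bijectively to the pairs $(\varphi,(s_{ij}))$ as in* (4.7) *such that:*

- *$\varphi|_\Gamma$ and $a_i\mapsto\sum_js_{ij}a_j'$ define an isomorphism $\mathfrak u_\Gamma(\lambda)\to\mathfrak u_\Gamma(\lambda')$;*
- *$\tau_i=\sum_js_{ij}\,\tau'_j\circ\varphi$ for all $i$.*

*Proof.* An isomorphism is determined by its pair, and it satisfies the first condition. The second follows from (4.8) and the uniqueness in Lemma 4.2. Conversely, such a pair preserves the defining relations and induces an isomorphism of the associated graded algebras. ∎

## 5. New examples of co-Frobenius Hopf algebras

For $E\in\operatorname{GL}_d(\Bbbk)$, $d\ge 2$, let $\mathcal O(E)$ be the Hopf algebra of Dubois-Violette and Launer [DL]. It is generated by the entries of a multiplicative matrix $\mathbf c$, with relations
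$$E^{-1}\mathbf c^tE\mathbf c=1=\mathbf cE^{-1}\mathbf c^tE .$$
By [B, Theorem 1.1], its comodule category is tensor equivalent to that of $\mathcal O_v(\mathrm{SL}_2)$, where $v+v^{-1}=-\operatorname{Tr}(E^tE^{-1})$. So $\mathcal O(E)$ is cosemisimple if $v$ is not a root of unity.

*Proof of Theorem 1.2.* Put $U=U(\lambda)$.

*Step 1: a self-dual module.* Choose an injective character $t$ of $Q$, and let $Y=U\otimes_{\Bbbk Q}\Bbbk_t$. By (U2), $Y$ is finite-dimensional and every $x_i$ acts on it by a nonzero operator. Moreover $K_\alpha\ne1$ on $Y$ for $\alpha\neq0$.

The antipode of $U$ has finite order, because the $q_{ii}$ are roots of unity. So the direct sum $X_0$ of a full period of iterated duals of $Y$ is a self-dual module over $U^{\mathrm{cop}}$. It carries a nondegenerate invariant bilinear form, with matrix $E_0$.

Let $X=X_0\oplus\Bbbk^2$, with trivial action on $\Bbbk^2$, and let
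$$E=E_0\oplus\begin{pmatrix}0&1\\ s&0\end{pmatrix}.$$
The new block adds $s+s^{-1}$ to $\operatorname{Tr}(E^tE^{-1})$. We choose $s$ so that $v=2$. Then $\mathcal O(E)$ is cosemisimple.

The matrix coefficients of $X$ define a Hopf algebra map $\mathcal O(E)\to(U^{\mathrm{cop}})^\circ$. Equivalently, they define a skew pairing between $U$ and $\mathcal O(E)$.

*Step 2: the realization.* The characters $\eta_\alpha=\langle K_\alpha,\cdot\,\rangle$ of $\mathcal O(E)$ commute. Let $Q$ act on $\mathcal O(E)$ by the Hopf algebra automorphisms $\mathsf l_{\eta_\alpha}^{-1}\mathsf r_{\eta_\alpha}$, and put
$$H=\mathcal O(E)\rtimes\Bbbk Q .$$
We write $g_\alpha$ for the elements of this copy of $Q$. The Hopf algebra $H$ is finitely generated. It is cosemisimple, being the tensor product $\mathcal O(E)\otimes\Bbbk Q$ as a coalgebra.

The character $\psi_\alpha$ of $\mathcal T$ given by $x_i\mapsto0$ and $K_i\mapsto q_{\alpha i}$ descends to $U$. To see this, consider the relations in (U1) in turn. If $q_{ir}\ne1$ for some $i$, then $\lambda_r=0$ and every character vanishes on $\tilde r$. Otherwise $\psi_\alpha(K_r)=1$, and Remark 2.1 applies.

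On generators, and hence on all of $U$,
$$\psi_\alpha^{-1}(b_{(1)})\,b_{(2)}\,\psi_\alpha(b_{(3)})=K_\alpha^{-1}bK_\alpha .$$
This says that the map $\mathcal O(E)\to(U^{\mathrm{cop}})^\circ$ extends to a Hopf algebra map on $H$ by $g_\alpha\mapsto\psi_\alpha$.

Using the extended pairing, put $\chi_i=\langle K_i,\cdot\,\rangle$ and $\tau_i=\langle x_i,\cdot\,\rangle$. Then $\chi_j(g_i)=q_{ij}$, and (2.1) holds by the definition of the semidirect product. So $(g_i,\chi_i)_{i\in\mathbb I}$ is a principal realization. Conditions (1.2) and (1.3) hold by construction. Also $\chi_r\ne\epsilon$ for every $r$, since $K_r\neq1$ on $Y$.

*Step 3: there is no lifting map.* Let $B_i\ne0$ be the operator by which $x_i$ acts on $X$. By (1.4),
$$(\operatorname{id}\otimes\delta_i)(\mathbf c)=B_i\mathbf c-\mathbf c\,g_iB_i .$$
The first term is nonzero and has entries in $\mathcal O(E)$. The second has entries in $\mathcal O(E)g_i$. Hence $\delta_i\neq0$, and by §4.5 the lifting $\mathfrak u(\lambda,\tau)$ has no lifting map. ∎

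**Example 5.1.** Let $\theta=1$, let $q=q_{11}$ have order $N\geq2$, and fix $\zeta$ with $\zeta^2=q$. Consider the $4\times4$ matrices
$$
A=\operatorname{diag}(\zeta,\zeta^{-1},1,1),\qquad B=e_{12},\qquad
E=\begin{pmatrix}0&1\\-\zeta^{-1}&0\end{pmatrix}\oplus\begin{pmatrix}0&1\\ s&0\end{pmatrix},
$$
where $s+s^{-1}=\zeta+\zeta^{-1}-\tfrac52$. Then $v=2$, so $\mathcal O(E)$ is cosemisimple. One checks that
$$AB=qBA,\qquad B^2=0,\qquad A^tEA=E,\qquad EB+B^tEA=0 .$$
So $K\mapsto A$, $x\mapsto B$ is a module over $U(0)$ with invariant form $E$, and Steps 2 and 3 above apply to it.

The coradical $H$ is generated by $\mathcal O(E)$ and a group-like $g$ of infinite order, with $g\mathbf cg^{-1}=A^{-1}\mathbf cA$. The lifting $\mathfrak u(0,\tau)$ is obtained by adjoining a $(g,1)$-primitive element $a$ with
$$
ga=q\,ag,\qquad a^N=0,\qquad (Aa+B)\,\mathbf c=\mathbf c\,(a+Bg).
$$
The $N$-th power of the last relation is $A^Na^N\mathbf c=\mathbf c\,a^N$, by the $q$-binomial formula. This is compatible with $a^N=0$.

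The associated graded Hopf algebra is $\Bbbk[x]/(x^N)\#H$. However, $\mathbf ca-aA\mathbf c=B\mathbf c-\mathbf cgB\ne0$. So this lifting of type $A_1$ is not isomorphic to any Hopf algebra in the lists of [AAG, AnG].
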